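# The discrete tacnode kernel tends to the cusp-Airy kernel: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete tacnode kernel describes lozenge tilings of a large hexagon with two opposite cuts. Adler and van Moerbeke studied its edge limit when the strip between the cuts has width zero and the number $r$ of particles on it tends to infinity. We obtain this limit from one rank-two identity and the asymptotics of single integrals. The proof shows that their main theorem needs a correction: for all levels $\tau_1,\tau_2\in\mathbb Z$, the limit is the cusp-Airy kernel of Duse, Johansson and Metcalfe. Outside the sector $\tau_2<0<\tau_1$, their "transversal" formula is correct exactly when $\tau_1\le3$ and $\tau_2\ge-3$. Inside that sector, the rescaled kernel converges and does not oscillate.

## 1. General introduction

A random lozenge tiling of a large polygon has frozen regions and a liquid region, separated by an arctic curve. Nonconvex polygons produce singular points of this curve, each with its own local statistics. One of them is a cusp containing two different frozen phases. It was noticed by Okounkov and Reshetikhin [OR], and Duse, Johansson and Metcalfe [DJM] established its kernel, the *cusp-Airy kernel*.

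Another arises in a hexagon with cuts on two opposite sides. Here Adler, Johansson and van Moerbeke [AJvM1, AJvM2] found the *discrete tacnode kernel*. It depends on the width $\rho$ of a strip joining the cuts, on the number $r$ of particles on each line of the strip, and on a real parameter $\beta$. They asked whether the cusp-Airy kernel is one of its limits [AJvM2, Fig. 1].

**Motivation and result.** Adler and van Moerbeke [AvM, Theorem 2.2] examined the limit $r\to\infty$ for $\rho=\beta=0$. They state that a different, *transversal* cusp-Airy kernel appears outside the sector $\tau_2<0<\tau_1$, and that the kernel oscillates inside it. That statement is false as printed. We prove the corrected statement for all levels and both cuts (Theorem 2.1), and we determine where the printed formula holds (Corollary 2.2). Their conjecture for $\rho>0$ is not treated here.

The argument of [AvM] splits the kernel into eight terms, which are estimated by several saddle point analyses of multiple integrals. We keep the kernel whole. Translating both positions, or shifting both levels by one, produces the same expression of rank two. Integrating this identity gives the limit for $\tau_1\le0$, and iterating it gives all other levels.

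Several ingredients are known. At level zero the rank-two identity is the commutator formula of Tracy and Widom for the GUE kernel [TW, Section V]. Lemma 4.1 is a case of the formulas for averages of characteristic polynomials [BDS], also used in [AvM, Lemma 5.1]. Formula (14) is equivalent to [AvM, Proposition 6.1]. Step 1 of Lemma 6.1 is the Plancherel–Rotach estimate [Sz]. All of these are proved below, using only textbook facts about Hermite polynomials and the Airy function.

## 2. The discrete tacnode kernel, the cusp-Airy kernel and the main theorem

*Notation.* The lines $L_\pm=\pm1+i\mathbb R$ are oriented upwards. The circles $\Gamma_0$ and $\Gamma_0^+$ are centred at $0$, have radii $\frac12$ and $1$, and run counterclockwise. The contour $\mathcal C_L$ consists of the two rays from $-2$ in the directions $e^{\pm2\pi i/3}$, and $\mathcal C_R$ is its mirror image in the imaginary axis. Both are oriented upwards.

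Throughout, $m=\tau_1-\tau_2$. Put
$$e_m(z)=\operatorname{Res}_{w=0}\frac{e^{zw}}{w^m}=\mathbb 1_{m\ge1}\frac{z^{m-1}}{(m-1)!},\qquad \mathbb H^m(z)=\mathbb 1_{z\ge0}\,e_m(z).$$
For $m=1$ the kernels below jump where the two positions coincide. Their values there are a matter of convention, and we exclude those points. With this understanding,
$$\mathbb H^m(z)-e_m(z)=(-1)^m\,\mathbb H^m(-z).\tag{1}$$

*The discrete tacnode kernel.* For $\rho=\beta=0$ and $r\ge1$, the kernel of [AJvM2] is
$$\begin{aligned}\mathbb L^{\rm dTac}_r(\tau_1,\theta_1;\tau_2,\theta_2)={}&-\mathbb H^m(\theta_2-\theta_1)+\oint_{\Gamma_0}\frac{dv}{2\pi i}\int_{L_+}d\nu(z)\,\bigl(a(v)b(z)+b(v)a(z)\bigr)\frac{\Theta_r(v,z)}{(z-v)Z_r}\\&+\int_{L_+}d\nu(v)\int_{L_+}d\nu(z)\,a(v)b(z)\frac{r\,\Theta^+_{r-1}(v,z)}{Z_r}\\&-\oint_{\Gamma_0}\frac{dv}{2\pi i}\oint_{\Gamma_0}\frac{dz}{2\pi i}\,a(v)b(z)\frac{\Theta^-_{r+1}(v,z)}{(r+1)Z_r}.\end{aligned}\tag{2}$$
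Here $a(w)=w^{-\tau_1}e^{-w^2-\theta_1w}$, $b(w)=w^{\tau_2}e^{-w^2+\theta_2w}$ and $d\nu(w)=e^{2w^2}dw/2\pi i$. With $\Delta_n(w)=\prod_{i<j}(w_j-w_i)$,
$$\Theta_r(v,z)=\int_{L_+^r}\Delta_r^2\prod_{\alpha}\frac{z-w_\alpha}{v-w_\alpha}\,d\nu(w_\alpha),\qquad\Theta^\pm_n(v,z)=\int_{L_+^n}\Delta_n^2\prod_\alpha\bigl((v-w_\alpha)(z-w_\alpha)\bigr)^{\pm1}d\nu(w_\alpha),$$
and $Z_r=\Theta_r(0,0)$.

Near the upper cut ($\varepsilon=1$) or the lower cut ($\varepsilon=-1$), the rescaled kernel of [AvM] is
$$\mathbb L^\varepsilon_r(\tau_1,x_1;\tau_2,x_2)=\frac{(-\varepsilon r^{1/6})^m}{r^{1/6}}\,\mathbb L_r^{\rm dTac}(\tau_1,\sqrt2\xi_1;\tau_2,\sqrt2\xi_2),\qquad\xi_i=\varepsilon\Bigl(\sqrt{2r}+\frac{x_i}{\sqrt2r^{1/6}}\Bigr).\tag{3}$$
The factor $r^{-1/6}$ is the Jacobian $\sqrt2\,|d\xi/dx|$.

*The cusp-Airy kernel.* By [DJM, Definition 1.1], this is
$$\mathbb L^{\rm cusp}(\tau_1,x_1;\tau_2,x_2)=-\mathbb H^m(x_1-x_2)+\int_{\mathcal C_L+\Gamma_0^+}\frac{dz}{2\pi i}\int_{\mathcal C_R-\Gamma_0}\frac{dv}{2\pi i}\,\frac1{v-z}\,\frac{v^{\tau_2}e^{v^3/3-x_2v}}{z^{\tau_1}e^{z^3/3-x_1z}}.\tag{4}$$
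It comes with the $\tau$-Airy functions of [ADvM, DJM],
$$A^{(0)}_\tau(x)=\int_{\mathcal C_L+\Gamma_0}e^{xu-u^3/3}\frac{du}{2\pi i\,u^\tau}=(-1)^\tau\int_{\mathcal C_R-\Gamma_0}e^{v^3/3-xv}\frac{dv}{2\pi i\,v^\tau}.\tag{5}$$

**Theorem 2.1.** *For $\varepsilon=\pm1$ and all $\tau_1,\tau_2\in\mathbb Z$, uniformly for bounded $x_1,x_2$,*
$$\lim_{r\to\infty}\mathbb L_r^\varepsilon(\tau_1,x_1;\tau_2,x_2)=\mathbb L^{\rm cusp}(\tau_1,x_1;\tau_2,x_2).$$
*Outside the sector $\tau_2<0<\tau_1$, the limit equals*
$$\bigl(-\mathbb 1_{0\le\tau_2<\tau_1}\mathbb 1_{x_1\ge x_2}+\mathbb 1_{\tau_2<\tau_1\le0}\mathbb 1_{x_2\ge x_1}\bigr)e_m(x_1-x_2)+(-1)^{\tau_2}\int_0^\infty A^{(0)}_{\tau_1}(x_1+\mu)A^{(0)}_{-\tau_2}(x_2+\mu)\,d\mu.\tag{6}$$
*In every sector, the involution $(\tau_1,x_1;\tau_2,x_2)\mapsto(-\tau_2,x_2;-\tau_1,x_1)$ multiplies the limit by $(-1)^m$.*

The transversal kernel $\mathbb L^{\rm T}$ of [AvM] is (6) with $A^{(0)}_\tau$ replaced by
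$$A_\tau(x)=\int_{\mathcal C_L}e^{xu-u^3/3}\frac{du}{2\pi i\,u^\tau}+\oint_{\Gamma_0}e^{xu}\frac{du}{2\pi i\,u^\tau}.$$

**Corollary 2.2.** *Let $(\tau_1,\tau_2)$ lie outside the sector $\tau_2<0<\tau_1$. Then $\mathbb L_r^\varepsilon\to\mathbb L^{\rm T}$ at these levels if and only if $\tau_1\le3$ and $\tau_2\ge-3$.*

## 3. Hermite polynomials and the functions $\Phi_{k,\tau}$

We first divide every integration variable in (2) by $\sqrt2$. From now on,
$$a(w)=w^{-\tau_1}e^{-w^2/2-\xi_1w},\qquad b(w)=w^{\tau_2}e^{-w^2/2+\xi_2w},\qquad d\nu(w)=e^{w^2}\frac{dw}{2\pi i},$$
and $\mathcal L_r(\tau_1,\xi_1;\tau_2,\xi_2)$ denotes the right side of (2) with these data and with $\xi_i$ in place of $\theta_i$. Counting differentials and ignoring exponentials, the integrands of $Z_r$ and $\Theta_r$ have degree $r^2$, and those of $\Theta^\pm_{r\mp1}$ have degree $r^2-1$. So each term of (2) acquires the factor $2^{(m-1)/2}$, and (3) becomes
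$$\mathbb L^\varepsilon_r=(-\varepsilon s)^ms^{-1}\mathcal L_r(\tau_1,\xi_1;\tau_2,\xi_2),\qquad s=\sqrt2r^{1/6}.\tag{7}$$

Write $\langle f,g\rangle=\int_{L_+}fg\,d\nu$. Let $H_k$ be the usual Hermite polynomials, let $c_k=(2^{k+1}k!\sqrt\pi)^{-1/2}$, and set
$$P_k(w)=2\sqrt\pi\,c_k\,e^{-w^2}\partial_w^ke^{w^2},\qquad\varphi_k(\xi)=\sqrt2\,c_kH_k(\xi)e^{-\xi^2/2},\qquad g_k(t)=c_kt^ke^{-t^2/4}.$$
Since $P_k(iy)=2\sqrt\pi\,c_k\,i^kH_k(y)$, we have
$$P_k(-w)=(-1)^kP_k(w),\qquad\langle P_k,P_l\rangle=(-1)^k\delta_{kl},\qquad wP_k=\sqrt{\tfrac{k+1}2}\,P_{k+1}-\sqrt{\tfrac k2}\,P_{k-1}.$$
Let $\Pi$ be the orthogonal projection, for $\langle\cdot,\cdot\rangle$, onto polynomials of degree less than $r$. Its kernel is $K(v,z)=\sum_{k<r}P_k(v)P_k(-z)$, and the recurrence gives the Christoffel–Darboux formula
$$(z-v)K(v,z)=-\sqrt{r/2}\,\bigl(P_r(v)P_{r-1}(-z)+P_{r-1}(v)P_r(-z)\bigr).\tag{8}$$

We need three Gaussian integrals:
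$$\langle e^{-w^2/2-\xi w},P_k\rangle=\varphi_k(\xi),\qquad\langle e^{-tw},P_k\rangle=g_k(t),\qquad\varphi_k(\xi)=\int e^{(y-\xi)^2/2}g_k(y)\frac{dy}{i\sqrt{2\pi}},\tag{9}$$
the last along any upward vertical line. The first says that $\varphi_k$ is an eigenfunction of the Fourier transform. The second follows from $k$ integrations by parts. The third is the representation $H_k(\xi)=\frac{2^k}{i\sqrt\pi}\int e^{(w-\xi)^2}w^kdw$, with $y=2w$.

For $f$ meromorphic with its only possible pole at $0$, let $f_-$ be its principal part and $f_+=f-f_-$ its entire part. Then
$$f_-(w)=\oint_{\Gamma_0}\frac{f(v)}{w-v}\frac{dv}{2\pi i},\qquad w\in L_+.\tag{10}$$
Let $\mathcal D=\partial_\xi$ and $\mathcal D^{-1}f(\xi)=-\int_\xi^\infty f$. Define
$$\Phi_{k,\tau}(\xi)=\mathcal D^{-\tau}\varphi_k(\xi)+\oint_{\Gamma_0}e^{\xi u}G_k(u)\frac{du}{2\pi i\,u^\tau},\qquad G_k(u)=e^{-u^2/2}\int_0^\infty e^{-ut}g_k(t)\,dt.\tag{11}$$
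The second term of $\Phi_{k,\tau}$ is a polynomial in $\xi$, and it vanishes for $\tau\le0$.

**Lemma 3.1.** *We have $\langle a_+,P_k\rangle=(-1)^{\tau_1}\Phi_{k,\tau_1}(\xi_1)$ and $\langle b_+,P_k\rangle=(-1)^k\Phi_{k,-\tau_2}(\xi_2)$.*

*Proof.* On $L_+$ we have $\mathcal D^{-\tau}e^{-\xi w}=(-w)^{-\tau}e^{-\xi w}$. So (9) gives $\langle a,P_k\rangle=(-1)^{\tau_1}\mathcal D^{-\tau_1}\varphi_k(\xi_1)$. Inserting $(w-v)^{-1}=\int_0^\infty e^{-t(w-v)}dt$ in (10) and using (9) again,
$$\langle a_-,P_k\rangle=\oint_{\Gamma_0}e^{-\xi_1v}G_k(-v)\frac{dv}{2\pi i\,v^{\tau_1}}=-(-1)^{\tau_1}\oint_{\Gamma_0}e^{\xi_1u}G_k(u)\frac{du}{2\pi i\,u^{\tau_1}}.$$
Subtracting proves the first formula. Since $b_+$ is entire, we may move $L_+$ to $L_-$ in $\langle b_+,P_k\rangle$ and then substitute $w\to-w$. The function $(-1)^{\tau_2}b(-w)$ is $a(w)$ with parameters $(-\tau_2,\xi_2)$, so the second formula follows from the first. ∎

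## 4. The functions $\Theta$ in terms of the projection $\Pi$

Put $f_v(w)=(w-v)^{-1}$ and $f^\perp=f-\Pi f$.

**Lemma 4.1.** *For $v,z$ on the contours where they occur in (2),*
$$\frac{r\,\Theta^+_{r-1}(v,z)}{Z_r}=K(v,z),\qquad\frac{\Theta_r(v,z)}{(z-v)Z_r}=f_v^\perp(z),\qquad\frac{\Theta^-_{r+1}(v,z)}{(r+1)Z_r}=\langle f_v^\perp,f_z^\perp\rangle.\tag{12}$$

*Proof.* Multiplying row $\alpha$ by $w_\alpha-v$ shows that
$$D_v(w_1,\dots,w_{r+1}):=\det\bigl(1,w_\alpha,\dots,w_\alpha^{r-1},f_v(w_\alpha)\bigr)_{\alpha}=-\frac{\Delta_{r+1}(w)}{\prod_\alpha(v-w_\alpha)}.$$
Hence $Z_r$, $\Theta^+_{r-1}$, $\Theta_r/(z-v)$ and $\Theta^-_{r+1}$ are the integrals, against $\prod d\nu(w_\alpha)$, of
$$\Delta_r(w)^2,\qquad\Delta_r(w,v)\Delta_r(w,z),\qquad D_v(w,z)\Delta_r(w),\qquad D_v(w)D_z(w).$$
By column operations, replace $1,\dots,w^{r-1}$ by $P_0,\dots,P_{r-1}$, and $f_v,f_z$ by $f_v^\perp,f_z^\perp$. This multiplies every determinant by the same nonzero constant. Now expand the determinants. The $P_k$ are orthogonal to each other and to $f_v^\perp,f_z^\perp$, so only matching permutations survive. The four integrals are therefore
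$$r!\,\gamma,\qquad(r-1)!\,\gamma K(v,z),\qquad r!\,\gamma f_v^\perp(z),\qquad(r+1)!\,\gamma\langle f_v^\perp,f_z^\perp\rangle,$$
with a common constant $\gamma\ne0$. ∎

## 5. A rank-two identity for the discrete tacnode kernel

Insert (12) in (2) and evaluate the integrals over $\Gamma_0$ by (10):
$$\mathcal L_r+\mathbb H^m(\xi_2-\xi_1)=\langle a_--\Pi a_-,b\rangle+\langle a,b_--\Pi b_-\rangle+\langle a,\Pi b\rangle-\langle a_-,b_--\Pi b_-\rangle.\tag{13}$$
All the integrands have Gaussian decay. The terms containing $\Pi$ add up to $\langle a_+,\Pi b_+\rangle$, and $a_-b+ab_--a_-b_-=ab-a_+b_+$. Thus
$$\mathcal L_r=-\mathbb H^m(\xi_2-\xi_1)+B(a,b),\qquad B(a,b):=\int_{L_+}(ab-a_+b_+)\,d\nu+\langle a_+,\Pi b_+\rangle.\tag{14}$$
We also write $B_{\tau_1,\tau_2}(\xi_1,\xi_2)$ for $B(a,b)$, and we set
$$S_{\tau_1,\tau_2}(\xi_1,\xi_2)=\sqrt{r/2}\,\bigl(\Phi_{r,\tau_1}(\xi_1)\Phi_{r-1,-\tau_2}(\xi_2)+\Phi_{r-1,\tau_1}(\xi_1)\Phi_{r,-\tau_2}(\xi_2)\bigr).$$

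**Proposition 5.1.**

*(i) For all $\tau_1,\tau_2$,*
$$(\partial_{\xi_1}+\partial_{\xi_2})B_{\tau_1,\tau_2}=B_{\tau_1,\tau_2+1}-B_{\tau_1-1,\tau_2}=-(-1)^{\tau_1}S_{\tau_1,\tau_2}.$$

*(ii) If $\tau_1\le0$, then $B_{\tau_1,\tau_2}(\xi_1+T,\xi_2+T)\to0$ as $T\to+\infty$.*

*(iii) Both $\mathcal L_r(\tau_1,-\xi_1;\tau_2,-\xi_2)$ and $\mathcal L_r(-\tau_2,\xi_2;-\tau_1,\xi_1)$ equal $(-1)^m\mathcal L_r(\tau_1,\xi_1;\tau_2,\xi_2)$.*

*Proof.* (i) Since $\partial_{\xi_1}a=-wa$ and $\partial_{\xi_2}b=wb$, the first two expressions both equal $B(a,wb)-B(wa,b)$. Now $(wa)_+$ differs from $wa_+$ by a constant. As $\Pi1=1$, this constant cancels between the two terms of $B$. So
$$B(wa,b)=\int_{L_+}w\,(ab-a_+b_+)\,d\nu+\langle wa_+,\Pi b_+\rangle,$$
and likewise for $B(a,wb)$. Subtracting,
$$B(a,wb)-B(wa,b)=\iint(z-v)K(v,z)\,a_+(v)b_+(z)\,d\nu(v)\,d\nu(z).$$
Apply (8) and Lemma 3.1.

(ii) Here $a=a_+$, so $B=\langle a,b_-+\Pi b_+\rangle$. By Lemma 3.1, $b_-+\Pi b_+$ is a Laurent polynomial in $w$ whose coefficients grow at most polynomially in $T$. On $L_+$, the shift multiplies $|a|$ by $e^{-T}$.

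(iii) Changing the signs of the $\xi_i$ replaces $a,b$ by $(-1)^{\tau_1}a(-w)$ and $(-1)^{\tau_2}b(-w)$. After substituting $w\to-w$, we get $(-1)^mB(a,b)$ with $L_-$ in place of $L_+$. Move the line back. The functions $a_+,b_+$ are entire, so the only residue is that of $ab\,e^{w^2}=w^{-m}e^{(\xi_2-\xi_1)w}$. Hence
$$B_{\tau_1,\tau_2}(-\xi_1,-\xi_2)=(-1)^m\bigl(B_{\tau_1,\tau_2}(\xi_1,\xi_2)-e_m(\xi_2-\xi_1)\bigr).$$
With (1), this is the first symmetry. The map $(\tau_1,\xi_1;\tau_2,\xi_2)\mapsto(-\tau_2,-\xi_2;-\tau_1,-\xi_1)$ exchanges $a$ and $b$, and so preserves (14). Composing it with the first symmetry gives the second. ∎

## 6. Scaling and asymptotics of $\Phi_{k,\tau}$

In this section $s=\sqrt2k^{1/6}$ and $\delta=k^{-1/3}$, so that $s=\delta\sqrt{2k}$, $s^2=2/\delta$ and $s^3=2\sqrt{2k}$. Put
$$\psi_{k,\tau}(x)=(2k)^{1/4}s^{\tau-1}\,\Phi_{k,\tau}\bigl(\sqrt{2k}+x/s\bigr).$$

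**Lemma 6.1.** *For each $\tau\in\mathbb Z$, $\psi_{k,\tau}\to A_\tau^{(0)}$ locally uniformly as $k\to\infty$. Given $\tau$ and $x_0$, there is a constant $C$ such that, for $x\ge x_0$ and large $k$,*
$$|\psi_{k,\tau}(x)|\le Ce^{-x/4}\quad(\tau\le0),\qquad|\psi_{k,\tau}(x)|\le C(1+|x|)^{\tau-1}\quad(\tau\ge1).$$

*Proof.* By Stirling's formula, $\kappa_k:=\sqrt{2\pi}\,(2k)^{1/4}g_k(\sqrt{2k})\to1$. We also have
$$\frac{g_k(\sqrt{2k}+sv)}{g_k(\sqrt{2k})}=e^{F(v)-s^2v^2/2},\qquad F(v):=k\Bigl(\log(1+\delta v)-\delta v+\frac{\delta^2v^2}2\Bigr).\tag{15}$$
Since $F'(v)=v^2/(1+\delta v)$, we get $F(v)\to v^3/3$ locally uniformly. We treat the two terms of $\Phi_{k,\tau}$ in turn.

*Step 1: the Hermite term.* For $n\ge0$, the polynomial $Q_n(z)=e^{-z^2/2}\partial_z^ne^{z^2/2}$ is monic of degree $n$. Differentiate the last formula of (9) $n$ times and put $y=\xi+su$. By (15),
$$\psi_{k,-n}(x)=\kappa_k\int_{L_+}\frac{Q_n(-su)}{s^n}\,e^{E(u,x)}\frac{du}{2\pi i},\qquad E(u,x)=F\Bigl(u+\frac x{s^2}\Bigr)-ux-\frac{x^2}{2s^2}.$$
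The integrand tends to $(-u)^ne^{u^3/3-ux}$, locally uniformly in $(u,x)$.

For $x\ge x_0$ and large $k$ we have $\lambda:=1+x/s^2\ge\frac12$. Using $\log(1+y)\le y$ and $\delta\le1$,
$$\operatorname{Re}E(1+it,x)-E(1,x)\le-\frac{t^2}{2\delta}\Bigl(1-\frac1{(1+\delta\lambda)^2}\Bigr)\le-\frac{t^2}4.$$
Moreover,
$$\partial_xE(1,x)=\frac{\delta\lambda^2}{2(1+\delta\lambda)}-\lambda\le-\frac\lambda2\le-\frac14,$$
and $E(1,x_0)$ is bounded in $k$. So the integrand is at most $C(1+|t|)^ne^{-t^2/4-x/4}$ in modulus. By dominated convergence, $\psi_{k,-n}\to\mathrm{Ai}^{(n)}=A^{(0)}_{-n}$, with the stated bound.

For $\tau\ge1$, the Hermite term contributes $\mathcal D^{-\tau}\psi_{k,0}$ to $\psi_{k,\tau}$. This is $O(e^{-x/4})$ and tends to $\mathcal D^{-\tau}\mathrm{Ai}$, which is the integral over $\mathcal C_L$ in (5).

*Step 2: the polynomial term.* Its contribution to $\psi_{k,\tau}$ is
$$\oint_{\Gamma_0}e^{xu}\,Y(su)\frac{du}{2\pi i\,u^\tau},\qquad Y(u):=(2k)^{1/4}e^{\sqrt{2k}\,u}G_k(u)=\sum_{n\ge0}y_nu^n.$$
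This polynomial has degree at most $\tau-1$ and involves only finitely many of the numbers $\eta_n=s^ny_n$. By (5), it suffices to show that each $\eta_n$ tends to the $n$-th Taylor coefficient of $e^{-u^3/3}$.

First,
$$Y(u)=\kappa_k\int_{-\sqrt{2k}}^\infty\frac{g_k(\sqrt{2k}+z)}{g_k(\sqrt{2k})}\,e^{-uz-u^2/2}\frac{dz}{\sqrt{2\pi}}.$$
The ratio tends to $e^{-z^2/2}$ by (15). It is at most $e^{-z^2/4}$, because $\log g_k$ is maximal at $\sqrt{2k}$ and $(\log g_k)''\le-\frac12$. Hence $Y\to1$ locally uniformly in $\mathbb C$. In particular $y_0\to1$, and each $y_n$ is bounded in $k$.

Next, the identity $\int_0^\infty\partial_t\bigl(te^{-ut}g_k(t)\bigr)dt=0$ reads $G_k''=(u^2+2k+1)G_k$, that is,
$$s^3Y'=Y''-(1+u^2)Y.$$
With $y_{-1}=y_{-2}=0$, this gives
$$s^3(n+1)y_{n+1}=(n+1)(n+2)y_{n+2}-y_n-y_{n-2},\qquad n\ge0.\tag{16}$$
We claim that $y_n=O(s^{-3j})$ for every $j\ge0$ and every fixed $n\ge3j-2$. The case $j=0$ was just shown. If the claim holds for $j$ and $n\ge3j$, then the right side of (16) is $O(s^{-3j})$, so $y_{n+1}=O(s^{-3j-3})$. This is the claim for $j+1$.

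Taking $j=\lceil n/3\rceil$ shows that each $\eta_n$ is bounded. Multiplying (16) by $s^{n-2}$,
$$(n+1)\eta_{n+1}+\eta_{n-2}=(n+1)(n+2)s^{-4}\eta_{n+2}-s^{-2}\eta_n\longrightarrow0.$$
Since $\eta_0\to1$, the $\eta_n$ converge to the Taylor coefficients of the solution of $f'=-u^2f$, $f(0)=1$. That solution is $e^{-u^3/3}$. ∎

## 7. Proof of the main Theorem 2.1

*Step 1: formula (6).* If $\tau_2\ge0$, the $v$-integral over $\Gamma_0$ in (4) vanishes. If $\tau_1\le0$, the $z$-integral over $\Gamma_0^+$ sees only the pole $z=v\in\Gamma_0$, and contributes $e_m(x_1-x_2)$ to (4). By (1), this changes the first term of (4) into
$$-(-1)^m\mathbb H^m(x_2-x_1)=\mathbb 1_{x_2\ge x_1}\,e_m(x_1-x_2).$$
In both cases $\operatorname{Re}(v-z)\ge1$ on the remaining contours. Writing $(v-z)^{-1}=\int_0^\infty e^{-\mu(v-z)}d\mu$ and using (5) gives (6).

*Step 2: convergence for $\varepsilon=1$ and $\tau_1\le0$.* Let $s=\sqrt2r^{1/6}$ and
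$$R_{\tau_1,\tau_2}(x_1,x_2)=s^{m-2}S_{\tau_1,\tau_2}\bigl(\sqrt{2r}+x_1/s,\sqrt{2r}+x_2/s\bigr).$$
Apply Lemma 6.1 with $k=r$ and $k=r-1$. For $k=r-1$, the variable $x$ is replaced by $(1-1/r)^{1/6}x+O(r^{-1/3})$, and the normalization changes by a factor tending to $1$. So for all $\tau_1,\tau_2$, locally uniformly,
$$R_{\tau_1,\tau_2}(x_1,x_2)\longrightarrow A^{(0)}_{\tau_1}(x_1)A^{(0)}_{-\tau_2}(x_2).\tag{17}$$
For $\tau_1\le0$, formulas (7) and (14) and Proposition 5.1(i), (ii) give
$$\mathbb L^+_r=-(-1)^m\mathbb H^m(x_2-x_1)+(-1)^{\tau_2}\int_0^\infty R_{\tau_1,\tau_2}(x_1+\mu,x_2+\mu)\,d\mu.$$
By Lemma 6.1, the integrand is $O\bigl((1+\mu)^{|\tau_2|}e^{-\mu/5}\bigr)$, uniformly for large $r$ and bounded $x_1,x_2$. By dominated convergence, $\mathbb L_r^+$ tends to (6), which is $\mathbb L^{\rm cusp}$.

*Step 3: all other levels.* The Heaviside terms depend on the levels only through their difference. So Proposition 5.1(i) gives
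$$\mathbb L_r^+(\tau_1,x_1;\tau_2+1,x_2)-\mathbb L_r^+(\tau_1-1,x_1;\tau_2,x_2)=(-1)^{\tau_2}R_{\tau_1,\tau_2}(x_1,x_2).$$
In (4), the same difference cancels the denominator $v-z$, so that
$$\mathbb L^{\rm cusp}(\tau_1,x_1;\tau_2+1,x_2)-\mathbb L^{\rm cusp}(\tau_1-1,x_1;\tau_2,x_2)=(-1)^{\tau_2}A^{(0)}_{\tau_1}(x_1)A^{(0)}_{-\tau_2}(x_2).\tag{18}$$
By (17) and induction on $\tau_1$, the convergence holds for all $\tau_1,\tau_2$.

*Step 4: the lower cut and the involution.* By (7), the first symmetry in Proposition 5.1(iii) says that $\mathbb L_r^-=\mathbb L_r^+$. The second says that the involution multiplies $\mathbb L_r^+$ by $(-1)^m$, and this passes to the limit. ∎

## 8. Epilogue: comparison with the transversal kernel

*Proof of Corollary 2.2.* The difference
$$A_\tau(x)-A_\tau^{(0)}(x)=\oint_{\Gamma_0}e^{xu}\bigl(1-e^{-u^3/3}\bigr)\frac{du}{2\pi i\,u^\tau}$$
vanishes for $\tau\le3$. For $\tau\ge4$ it is a polynomial of exact degree $\tau-4$. So $\mathbb L^{\rm T}$ equals (6) when $\tau_1\le3$ and $\tau_2\ge-3$.

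If $\tau_1\ge4$, then $\tau_2\ge0$, and $\mathbb L^{\rm T}-\mathbb L^{\rm cusp}$ is a polynomial in $x_1$. Its coefficient of $x_1^{\tau_1-4}$ is a nonzero multiple of $\int_{x_2}^\infty\mathrm{Ai}^{(\tau_2)}$, which does not vanish identically. The case $\tau_2\le-4$ is symmetric. ∎

The first discrepancy is $A_4-A_4^{(0)}=\frac13$, which gives
$$\mathbb L^{\rm T}(4,x;4,x)-\mathbb L^{\rm cusp}(4,x;4,x)=-\tfrac13\bigl(\mathrm{Ai}(x)+x\,\mathrm{Ai}'(x)\bigr).\tag{19}$$
The kernels differ on the diagonal, so no conjugation can reconcile them.

*Remark 1.* There is a check that does not use Sections 3–6. As $x\to-\infty$, the saddle points $\pm i\sqrt{|x|}$ in (5) give the standard estimate $A^{(0)}_\tau(x)=O(|x|^{-\tau/2-1/4})$. By (18),
$$\mathbb L^{\rm cusp}(4,x;4,x)=\int_x^\infty\mathrm{Ai}^2+\sum_{j=0}^3(-1)^jA^{(0)}_{j+1}(x)A^{(0)}_{-j}(x)=O(|x|^{1/2}).$$
The right side of (19) oscillates with amplitude of order $|x|^{5/4}$. Thus $\mathbb L^{\rm T}(4,x;4,x)$ takes negative values and cannot be a limit of particle densities.

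*Remark 2.* The cubic term is lost in the proof of [AvM, Lemma 7.2]. In the notation used there, a Taylor remainder $O(u^3/\sqrt r)$ is discarded, but the resulting Gaussian integral is centred near $u=-r^{1/6}\tilde x$. At that point the discarded term $-u^3/(3\sqrt r)$ equals $\tilde x^3/3$. This is exactly the term that distinguishes $A^{(0)}_\tau$ from $A_\tau$.
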